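\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\renewcommand{\thecondition}{Q\arabic{condition}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Ergodicity of event-chain Monte Carlo without resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Event-chain Monte Carlo samples a particle system by moving one particle at a time and passing the motion on at each collision. Existing convergence proofs need a repeated resampling of the moving particle and of its direction and, for hard spheres, a bound on the density. We remove both requirements. For hard spheres on a torus of dimension $d\ge2$, at any density, we prove that the forward event chain converges in total variation to the uniform law on a connected component of the configuration space. This holds from every state whose first collision is well defined, and it extends to arbitrarily small randomizations of the reflective chain. For soft pair potentials we prove that the reflective and Newtonian chains are ergodic without modification. The main difficulty is to show that the motion reaches every sphere, however tightly the spheres are caged.
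\end{abstract}

\section{Introduction}

\subsection{Motivation}

Event-chain Monte Carlo (ECMC) was introduced for hard spheres by Bernard, Krauth and Wilson \cite{BKW} and extended to general pair potentials in \cite{PdW,MKK}. It is the algorithm with which the melting scenario of hard disks was identified \cite{BK}; see \cite{FL} for a survey. A single \emph{active} particle moves in a straight line. At an \emph{event} it stops, and the particle that caused the event becomes active. The result is a nonreversible piecewise deterministic process that leaves the Boltzmann distribution invariant.

In the original ``straight'' version the direction of motion never changes. The process must therefore be interrupted to draw a new active particle and a new direction. This step is called \emph{resampling} or \emph{refreshment}, and its frequency has to be tuned. Three other rules change the direction at the events themselves: the \emph{reflective} rule \cite{BKW}, the \emph{forward} rule \cite{MDS} and the \emph{Newtonian} rule \cite{KE}. One of their attractions is that they can be run with no resampling, and thus with no tuning parameter. H\"ollmer, Noirault, Li, Maggs and Krauth \cite{HNLMK} use all three in this way for hard disks. They state that the forward rule requires no resampling, and they point out that the other two can fail to be irreducible in small systems (see also \cite{HMK}).

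It is natural to ask whether such runs sample the intended distribution. As far as we know, this has only been examined numerically. Related samplers give no clear indication. Without refreshment the bouncy particle sampler is reducible for an isotropic Gaussian target \cite{BVD}, while the zigzag process is ergodic under mild assumptions, by a theorem of Bierkens, Roberts and Zitt \cite{BRZ}. For ECMC, the closest result is due to Monemvassitis, Guillin and Michel \cite{MGM}. They prove ergodicity of the straight chain for soft and hard disks, \emph{with} resampling and, for hard disks, under a condition on the density. The analysis of the Metropolis algorithm by Diaconis, Lebeau and Michel \cite{DLM} also requires a low density.

In this paper we answer the question for the forward chain of hard spheres, at every density, and for the reflective and Newtonian chains with soft potentials.

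\subsection{Preliminaries}
\label{sec:prelim}

Throughout, $d\ge2$, $N\ge2$, $[N]=\{1,\dots,N\}$, and $S$ is the unit sphere of $\R^d$. Let $\T=\R^d/\Lambda$ be a flat torus, and let $L$ be the length of a shortest nonzero vector of $\Lambda$. For $x\in\T^N$ we write $x_{-i}$ for the positions of all particles other than $i$.

\paragraph{Hard spheres.} Fix a diameter $\sigma\in(0,L/2)$ such that the open set
\[
 \Omega=\{x\in\T^N:\ \dist(x_i,x_j)>\sigma\text{ for all }i\ne j\}
\]
is not empty. A \emph{contact} is a configuration in which one pair is at distance $\sigma$ and all other pairs are further apart. Near a contact, $\Omega$ is one side of a smooth hypersurface. Each contact therefore borders exactly one connected component of $\Omega$.

The state space is $E=\Omega\times S\times[N]$. In the state $(x,v,i)$ the sphere $i$ moves with velocity $v$ and the others are at rest. We denote this flow by $\phi_t$, and call the motion between two events a \emph{flight}. Suppose that a flight ends at a contact between $i$ and $j$, and that
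\[
 v\in S_n:=\{w\in S:\ w\cdot n>0\},\qquad n=(x_j-x_i)/\sigma .
\]
Then $i$ stops, and $j$ leaves with a velocity $v'\in S_n$ drawn from a Markov kernel $Q_n(v,\cdot)$. No other randomness is used.

Put $v_\perp=v-(v\cdot n)n$ and $R_nv=v-2v_\perp$. The reflective rule is $v'=R_nv$. Let $\kappa_n$ be the probability measure on $S_n$ proportional to $(v\cdot n)\,dv$. Under $\kappa_n$ the vector $v_\perp$ is uniform in the unit ball of $n^\perp$. We impose three conditions.

\begin{condition}\label{Q1}
$\kappa_nQ_n=\kappa_n$ for every $n$.
\end{condition}
\begin{condition}\label{Q2}
$Q_n(v,dv')=q_n(v,v')\,\kappa_n(dv')$ for a measurable function $q$ of $(n,v,v')$.
\end{condition}
\begin{condition}\label{Q3}
For every $n$, $q_n>0$ on a neighbourhood of $\{(v,R_nv):\ v\in S_n,\ v\neq n\}$.
\end{condition}

Here are three rules that satisfy them.
\begin{itemize}
\item The \emph{forward rule}: $q_n(v,v')=2$ if $v_\perp\cdot v'_\perp<0$ and $0$ otherwise, with $q_n(n,\cdot)=1$. For $d=2$ this reverses the sign of $v_\perp$ and draws its size uniformly in $(0,1)$. It is exactly the forward algorithm of \cite{HNLMK}.
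\item The fully randomized forward rule $q_n=1$.
\item The reflective rule with arbitrarily small noise. For instance, let $v'_\perp$ be the position at time $\varepsilon$ of a reflected Brownian motion in the unit ball of $n^\perp$, started at $-v_\perp$.
\end{itemize}

\begin{definition}[Regular states]
A state is \emph{regular} if its flight first meets $\partial\Omega$ at a finite time, at a contact, and with $v\cdot n>0$.
\end{definition}

\begin{remark}[Generic rays]
\label{rem:rays}
Fix a point $o\in\R^d$ and countably many distinct spheres. Almost every ray from $o$ is dense modulo $\Lambda$, is tangent to none of the spheres, and contains, apart possibly from $o$, none of their centres and no point lying on two of them. Indeed, the exceptional directions form a countable union of sets of dimension at most $d-2$.
\end{remark}

Thus almost every state is regular, and by \ref{Q2} the flight that follows an event is almost surely regular. From a regular state we obtain an infinite sequence of events, at times $T_0<T_1<\cdots$. We write $Z_k$ for the state just after time $T_k$, and $\xi_t$ for the state at time $t<T_\infty:=\lim_k T_k$.

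Let $\Gamma^-$ and $\Gamma$ be the sets of states just before and just after an event. A point of either set consists of an ordered pair $(i,j)$, a contact between $i$ and $j$, and a vector $v\in S_n$. Equip both sets with the finite measure
\[
 m=\sigma^{d-1}(v\cdot n)\,dv\,dn\,dx_{-i}=\sigma^{d-1}(v\cdot n)\,dv\,dn\,dx_{-j};
\]
the two expressions agree because $x_j=x_i+\sigma n$. When the other spheres are fixed, the centre of the active one is a point moving in a billiard table. Let $\tau$ be the duration of the flight. The classical change of variables for billiards \cite[Chapter 6]{CFS} shows that the flight map $\Gamma\to\Gamma^-$ preserves $m$, and that
\begin{equation}
\label{eq:santalo}
 (\gamma,s)\mapsto\phi_s\gamma,\quad 0<s<\tau(\gamma),\qquad\text{maps } m\otimes ds\text{ to Lebesgue measure on }E.
\end{equation}
By \ref{Q1} the events also preserve $m$. Hence $m$ is invariant for the chain $(Z_k)$.

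The process never leaves a component $C$ of $\Omega$ and the contacts that border it. Let $m_C$ and $\pi_C$ be the normalized restrictions of $m$ and of Lebesgue measure to the states associated with $C$. By \eqref{eq:santalo}, the process started from $\pi_C$ is the special flow, with roof $\tau$, over the chain started from $m_C$ \cite[Chapter 11]{CFS}. Consequently:
\begin{itemize}
\item $T_\infty=\infty$ almost surely, from $m_C$-almost every and from $\pi_C$-almost every state;
\item $\pi_C$ is invariant, and it is ergodic if $m_C$ is.
\end{itemize}

\paragraph{Soft potentials.} Let $u:(0,\infty)\to\R$ be continuous, piecewise $C^1$, bounded below and not identically zero. Assume that $u$ vanishes on $[R,\infty)$ for some $R<L/2$, and that
\[
 \int_0^R|u'(r)|\,e^{-u(r)}r^{d-1}\,dr<\infty .
\]
Truncated and shifted Lennard-Jones and inverse power potentials are examples. Put $U_{ij}(x)=u(\dist(x_i,x_j))$ and $U=\sum_{i<j}U_{ij}$.

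A state is now a triple $(x,v,i)\in\T^N\times\cV\times[N]$, and particle $i$ moves with a velocity $w_i(v)$. An event with $j\ne i$ occurs at rate $(a_{ij})_+$, where $a_{ij}=w_i(v)\cdot\nabla_{x_i}U_{ij}(x)$. It leads to the state $(x,R^{ij}_nv,j)$, where $n$ is the unit vector from $x_i$ to $x_j$. There are two versions.
\begin{itemize}
\item In the \emph{reflective chain}, $\cV=S$, $w_i(v)=v$ and $R^{ij}_n=R_n$.
\item In the \emph{Newtonian chain} \cite{KE,HMK2}, we fix $P\in\R^d$ and $\mathcal E>0$ and set
\[
 \cV=\Bigl\{(v_1,\dots,v_N):\ \sum_l v_l=P,\ \sum_l|v_l-P/N|^2=\mathcal E\Bigr\}.
\]
Here $w_i(v)=v_i$, and $R^{ij}_n$ exchanges the components of $v_i$ and $v_j$ along $n$.
\end{itemize}
In both cases $\cV$ is a sphere. We let $\pi$ be the product of the Boltzmann distribution, proportional to $e^{-U(x)}dx$, and the uniform laws on $\cV$ and $[N]$.

\subsection{Why ergodicity of event chains is non-trivial}
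\label{sec:examples}

With resampling, any particle can be given any direction at any moment, and one can steer the system by hand. Without it, a particle moves only after it has been hit. The following examples show what can go wrong.

\begin{example}[Conserved quantities]
\label{ex:conserved}
Use the reflective rule and place all particles on a shortest closed geodesic of $\T$, with $v$ tangent to it. They stay on this geodesic forever. There is also a local obstruction. For a soft potential, $|(x_j-x_i)\wedge v|$ is conserved during an encounter between $i$ and $j$, however many events occur between them.
\end{example}

\begin{example}[Cages]
B\"or\"oczky \cite{Bor} constructed packings of arbitrarily low density in which every disk is blocked by its neighbours; see \cite{HNLMK} for periodic versions. If the disks are shrunk slightly, each of them is confined to a tiny cage. An additional disk placed in a void is then invisible to all the others until the structure rearranges collectively. Moreover, a sphere that has been hit moves \emph{away} from the sphere that hit it, so moves cannot be undone one by one. At high density there is also no room to park spheres while others are being moved.
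\end{example}

\begin{example}[Corridors and components]
\label{ex:corridor}
At low density the active sphere may run along a corridor and never meet another sphere, so some condition on the initial state is needed. Near close packing, labelled spheres cannot exchange places and $\Omega$ is disconnected. Since the spheres move continuously, the best possible conclusion is convergence within a component.
\end{example}

\subsection{Main results}

\begin{theorem}[Hard spheres]
\label{thm:hard}
Assume \ref{Q1}, \ref{Q2} and \ref{Q3}. Let $C$ be any connected component of $\Omega$, and let $z=(x,v,i)$ be any regular state with $x\in C$. Then $T_\infty=\infty$ $\P_z$-almost surely, and
\[
 \lim_{t\to\infty}\bigl\|\P_z[\xi_t\in\cdot\,]-\pi_C\bigr\|_{\mathrm{TV}}=0 .
\]
Moreover, for every bounded measurable $g$,
\[
 \lim_{t\to\infty}\frac1t\int_0^tg(\xi_s)\,ds=\pi_C(g)\qquad\P_z\text{-almost surely.}
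\]
\end{theorem}

There is no assumption on the density or on $N$. By Example~\ref{ex:corridor}, the restriction to a component cannot be removed, and neither can the requirement that the first flight ends.

\begin{theorem}[Soft potentials]
\label{thm:soft}
For both the reflective and the Newtonian chain, $\pi$ is invariant and ergodic. In particular, for $g\in L^1(\pi)$ and $\pi$-almost every initial state, the events do not accumulate and $t^{-1}\int_0^tg(\xi_s)\,ds\to\pi(g)$ almost surely.
\end{theorem}

For the reflective chain, Example~\ref{ex:conserved} shows that ``almost every'' cannot be replaced by ``every''. The Newtonian chain conserves $P$ and $\mathcal E$, so it does not explore a Maxwell distribution of velocities. Theorem~\ref{thm:soft} shows that it nevertheless samples the positions correctly, whatever $P$ and $\mathcal E$ are.

\begin{remark}[Rare randomization]
The construction of $\pi_C$ and the proof of its ergodicity in Section~\ref{sec:invariant} use only \ref{Q1} and the fact that $Q_n$ dominates a density as in \ref{Q3}. The law of large numbers from almost every state therefore also holds for the reflective hard-sphere chain in which each event is replaced by a forward event with any fixed probability $p>0$.
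\end{remark}

\begin{remark}[What is not proved]
We give no rate of convergence, and we do not study when $\Omega$ is connected. For hard spheres the exact reflective and Newtonian rules are deterministic. Their ergodicity is a problem of Boltzmann--Sinai type, which we do not solve. For $d\ge3$, forward rules that keep $v'$ in the plane of $v$ and $n$ violate \ref{Q2} and are not covered.
\end{remark}

\subsection{Strategy}

Section~\ref{sec:invariant} is geometric. Instead of constructing trajectories, we study functions that are constant along them, which removes the distinction between a move and its inverse. We show that such a function depends neither on the velocity nor, locally, on the position of the active sphere. Near a contact it does not depend on the position of the other sphere either. We then pick a state at which the set of irrelevant spheres is as small as possible. These spheres can be moved freely, and sliding them rigidly into the remaining ones gives a contradiction.

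Section~\ref{sec:convergence} is probabilistic. We view the $N-1$ spheres at rest as obstacles that recoil when hit. Once each obstacle has been hit three times, the law of the process is absolutely continuous. It remains to exclude that some obstacle is eventually never hit. For this we use an induction on the number of spheres, following the scheme by which Bierkens, Roberts and Zitt \cite[Section 3]{BRZ} exclude frozen velocity components of the zigzag process. Soft potentials are much easier, because the flights are not obstructed. They are treated in Section~\ref{sec:soft}.

\section{Invariant functions}
\label{sec:invariant}

Fix a component $C$. The aim of this section is the following result.

\begin{proposition}
\label{prop:ergodic}
The measure $m_C$ is ergodic for the chain $(Z_k)$. Hence $\pi_C$ is ergodic for $(\xi_t)$.
\end{proposition}

Let $f$ be a bounded measurable function on $\Gamma$ such that $f(Z_1)=f(Z_0)$ almost surely when $Z_0$ has law $m_C$. We have to show that $f$ is constant almost everywhere. We regard $f$ as a function of the flight that starts at $Z_0$. By \eqref{eq:santalo} it then defines a function $f(x,v,i)$ on $C\times S\times[N]$. In this section, statements such as ``$f$ is constant'' or ``$f$ does not depend on $x_l$'' are understood up to null sets.

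\begin{lemma}
\label{lem:pencil}
At almost every contact, the value of $f$ on the incoming flight is a constant function of $v$ on each connected component of $S_n\setminus\{n\}$. The same holds for the outgoing flight.
\end{lemma}

\begin{proof}
Let $\psi(v)$ and $\psi'(v')$ be the incoming and outgoing values. At almost every contact, $\psi(v)=\psi'(v')$ for almost all $(v,v')$ with $q_n(v,v')>0$. By \ref{Q3}, this applies on a product neighbourhood of $(v_0,R_nv_0)$ for each $v_0\ne n$. So $\psi$ is constant near $v_0$ and $\psi'$ is constant near $R_nv_0$. Finally, $R_n$ maps $S_n\setminus\{n\}$ onto itself.
\end{proof}

\subsection{One moving sphere}

For given $i$ and $x_{-i}$, a \emph{cell} is a connected component of $\{x_i\in\T:\ x\in C\}$. Inside a cell, the active sphere behaves much like a stochastic billiard, as studied in \cite{CPSV}. Our reflection law is more degenerate, so we give a direct argument.

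\begin{lemma}
\label{lem:cell}
For every $i$, almost every $x_{-i}$ and every cell $D$, the function $f$ is constant on $D\times S$.
\end{lemma}

\begin{proof}
By Fubini's theorem we may fix $x_{-i}$ so that Lemma~\ref{lem:pencil} holds at almost every contact of sphere $i$, both for arrivals and for departures. Lift the picture to $\R^d$. The region forbidden to $x_i$ is a periodic union of closed balls of radius $\sigma$. Call a boundary point of $D$ \emph{simple} if it belongs to only one of these balls. The simple points are the contacts.

A \emph{chord} is a pair $(p,p')$ of simple points such that the open segment from $p$ to $p'$ lies in $D$ and is transversal to the boundary at both ends. The chords form an open set of pairs. If $v$ denotes the direction of the chord, then $(p,p')$, $(p,v)$ and $(p',v)$ are smooth local coordinates on this set. We may thus view $f$ as a function of the chord.

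\smallskip
\emph{Step 1: $f$ is locally constant near any chord that is not normal to the boundary at both ends.}
By Lemma~\ref{lem:pencil}, $f$ depends only on $p$ near a chord that is not normal at $p$. Likewise it depends only on $p'$ near a chord that is not normal at $p'$. This settles the case of a chord that is normal at neither end. Now consider a chord that is normal at $p$ but not at $p'$; the remaining case is symmetric. On a small product neighbourhood $O\times O'$ we have $f=k(p')$ for some function $k$. For each $p'\in O'$, at most one $p\in O$ gives a chord that is normal at $p$. The first case then shows that $k$ is locally constant.

\smallskip
\emph{Step 2: there are locally constant functions $h,h'$ on the simple points such that $f(p,p')=h(p)=h'(p')$.}
If $d\ge3$, then $S_n\setminus\{n\}$ is connected, so $f$ depends only on $p$. If $d=2$, there could be two values at $p$, one on each side of the normal. Apply Remark~\ref{rem:rays} to the rays from the centre of the ball containing $p$. For almost every $p$, the normal ray from $p$ defines a chord that is not normal at its other end. By Step 1 the two values agree. Thus $f=h(p)$ in every dimension.

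By Remark~\ref{rem:rays} again, every simple point $p$ is the start of a chord that is not normal at $p$. So Step 1 gives a locally constant version of $h$. The same argument gives $h'$. Since the set of chords is open,
\begin{equation}
\label{eq:chord}
 h(p)=h'(p')\qquad\text{for \emph{every} chord }(p,p').
\end{equation}

\emph{Step 3: $h$ and $h'$ are equal to one constant.}
For $y\in D$, consider the largest open ball with centre $y$ that is contained in $D$, and the points where it touches the boundary. These points are simple, because the centre of a forbidden ball touching it at $p$ lies on the ray from $y$ through $p$. Any two of them form a chord, in either order. By \eqref{eq:chord}, the set $H(y)=\{h(p),h'(p)\}$ does not depend on the choice of the touching point $p$.

If $y'$ is close to $y$, every touching point for $y'$ is close to a touching point for $y$. Hence $H$ is locally constant, and so it is constant on $D$. Every simple point $p$ is a touching point for some $y$, namely for $y$ on the normal at $p$ and close to $p$.

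Finally, let $y\in D$ maximize the distance to the boundary. It has at least three touching points $p_1,p_2,p_3$. Otherwise, since $d\ge2$, a small displacement of $y$ would increase its distance to all the nearest centres. Now \eqref{eq:chord} gives
\[
 h(p_1)=h'(p_2)=h(p_3)=h'(p_1).
\]
So $H$ is a singleton, and the lemma follows.
\end{proof}

From now on we write $f(x,v,i)=F_i(x)$. The function $F_i$ on $C$ is locally independent of $x_i$.

\subsection{Two spheres near a contact}

\begin{lemma}
\label{lem:contact}
Let $x^0$ be a contact between $i$ and $j$ that borders $C$. It has a neighbourhood $W$ such that, on $W\cap\Omega$, we have $F_i=F_j$ and this function depends neither on $x_i$ nor on $x_j$.
\end{lemma}

\begin{proof}
Let $y$ denote the positions of the other $N-2$ spheres. Let $W$ be a product of equal small balls around the points $x^0_l$, so that $\dist(x_i,x_j)>\sigma$ is the only constraint in $W$. For fixed $(x_j,y)$, the allowed values of $x_i$ form a small ball with a larger ball removed. This set is connected, so it lies in one cell. The same holds with $i$ and $j$ exchanged. By Lemma~\ref{lem:cell},
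\[
 F_i=a(x_j,y),\qquad F_j=b(x_i,y)\qquad\text{on }W\cap\Omega
\]
for some bounded measurable $a$ and $b$. These are also the values of $f$ on the flights that arrive at, and leave from, a contact in $W$. Since $f$ does not change at events,
\begin{equation}
\label{eq:ab}
 a(x_j,y)=b(x_j-\sigma n,y)
\end{equation}
for almost all $(x_j,y,n)$ near $(x_j^0,y^0,n^0)$.

Translations are continuous in $L^1_{\mathrm{loc}}$. Hence, for \emph{every} $n$ near $n^0$, \eqref{eq:ab} holds for almost all $(x_j,y)$ in a fixed neighbourhood of $(x^0_j,y^0)$. Differentiate in $n$, in the sense of distributions. We obtain $w\cdot\nabla_{x_i}b=0$ near $(x_i^0,y^0)$ whenever $w\perp n$ and $n$ is close to $n^0$. These vectors $w$ span $\R^d$. After shrinking $W$, the function $b$ therefore depends only on $y$, and \eqref{eq:ab} gives $a=b$.
\end{proof}

\subsection{The general case}

\begin{lemma}[Sliding]
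\label{lem:slide}
Let $x\in C$ and let $K$ be a nonempty proper subset of $[N]$. There is a path from $x$, along which only the spheres of $K$ move, that stays in $C$ until it ends at a contact between some $i\in K$ and some $j\notin K$.
\end{lemma}

\begin{proof}
First move the spheres of $K$ slightly, so that the points $x_j-x_i\in\T$, for $i\in K$ and $j\notin K$, are distinct. Then translate all spheres of $K$ by a common vector. This preserves the distances within $K$ and within its complement. It is allowed as long as the vector avoids the closed balls of radius $\sigma$ around the points $x_j-x_i$. By Remark~\ref{rem:rays}, almost every ray from the origin meets these balls, and the first point at which it does so belongs to only one of them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ergodic}]
For $x\in C$ and $i\in[N]$, define the set of irrelevant spheres
\[
 J(x,i)=\{l\in[N]:\ F_i\text{ does not depend on }x_l\text{ in some neighbourhood of }x\}.
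\]
It contains $i$, and it has the following properties.
\begin{enumerate}
\item[(a)] $J(x',i)\supset J(x,i)$ for all $x'$ close to $x$.
\item[(b)] $J(x',i)=J(x,i)$ if $x'$ is close to $x$ and $x'_l=x_l$ for all $l\notin J(x,i)$. Indeed, near $x$ the function $F_i$ depends only on these coordinates, so $F_i$ near $x'$ is a translate of $F_i$ near $x$.
\item[(c)] $J(x,i)=J(x,j)$ if $x\in C$ is close to a given contact between $i$ and $j$. This follows from Lemma~\ref{lem:contact}.
\end{enumerate}
Choose $(x^*,i^*)$ so that $J:=J(x^*,i^*)$ has the smallest possible cardinality. Let $\Sigma$ be the connected component of $x^*$ in
\[
 \{x\in C:\ x_l=x_l^*\text{ for all }l\notin J\}.
\]
For each $i$, the set $\{x\in\Sigma:\ J(x,i)=J\}$ is open in $\Sigma$ by (b). It is also closed in $\Sigma$: at a limit point $x$ we have $J(x,i)\subset J$ by (a), and equality holds by minimality. This set is therefore either empty or all of $\Sigma$.

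Let $K$ be the set of those $i$ for which it is all of $\Sigma$. Then $i^*\in K$, and $K\subset J$ because $i\in J(x,i)$. Suppose that $K\ne[N]$, and apply Lemma~\ref{lem:slide} to $x^*$ and $K$. As $K\subset J$, the path stays in $\Sigma$ until it ends at a contact between some $i\in K$ and some $j\notin K$. Just before its end, (c) gives $J(x,j)=J(x,i)=J$. Thus $j\in K$, which is a contradiction.

Hence $K=J=[N]$. By minimality, $J(x,i)=[N]$ for all $x\in C$ and all $i$, so each $F_i$ is constant on $C$. If these constants were not all equal, Lemma~\ref{lem:slide} applied to $\{i:\ F_i=F_1\}$ would give a contact contradicting Lemma~\ref{lem:contact}.
\end{proof}

\section{Convergence and ergodicity}
\label{sec:convergence}

At any time, $N-1$ spheres are at rest. We call them \emph{obstacles} and number them $1,\dots,N-1$, with the following convention. When the active sphere hits obstacle $\alpha$, it stops and inherits the number $\alpha$. An obstacle that is hit with normal $n$ is thus displaced by $-\sigma n$, and the next flight starts from its old position.

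For the event at time $T_k$, let $\alpha_k$ be the obstacle that is hit, $n_k$ the normal, and $v_k$ the outgoing velocity. The incoming velocity is $v_{k-1}$. Let $Y_k\in\T^{N-1}$ be the positions of the obstacles after this event. Up to the labels of the spheres, $Z_k$ is given by $(Y_k,\alpha_k,n_k,v_k)$. In these coordinates $m$ is equivalent to $dY\,dn\,dv$.

\subsection{Continuous components}

Let $A_k$ be the event that every obstacle occurs at least three times among $\alpha_1,\dots,\alpha_{k-1}$.

\begin{lemma}
\label{lem:ac}
For every regular state $z$ and every $k$, the measure $\P_z[A_k,\ (Z_k,T_k)\in\cdot\,]$ is absolutely continuous with respect to $m\otimes dt$.
\end{lemma}

\begin{proof}
Lift the flights to $\R^d$, and fix the \emph{itinerary}, that is, the list of the obstacles hit and of their lattice translates, up to the event $k$. There are countably many itineraries, so it suffices to treat one that realizes $A_k$.

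On this itinerary, the trajectory up to time $T_k$ is a smooth function of $(n_1,\dots,n_k)$. Given the trajectory up to time $T_{l-1}$, the velocity $v_{l-1}$ has a density by \ref{Q2}. The map $v_{l-1}\mapsto n_l$ is a local diffeomorphism, because the flight ends transversally. Hence the law of $(n_1,\dots,n_k)$, restricted to the itinerary, is absolutely continuous on $S^k$. In particular, almost surely no two of these normals are parallel. Since $v_k$ also has a conditional density, it is enough to prove that
\[
 (n_1,\dots,n_k)\mapsto(Y_k,n_k,T_k)
\]
is almost surely a submersion at the sampled point. We keep $n_k$ fixed and vary the other normals.

The final position of obstacle $\alpha$ is
\[
 Y_k(\alpha)=Y_0(\alpha)-\sigma\sum_{1\le l\le k,\ \alpha_l=\alpha}n_l .
\]
The tangent spaces of $S$ at two nonparallel normals span $\R^d$, and different obstacles involve different normals. So every variation of $Y_k$ can be realized. It remains to find a variation that fixes $Y_k$ and changes $T_k$.

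Let $1\le a<b<c\le k-1$ be three successive hits of one obstacle, and let $p_a$ and $p_b$ be its positions after the events $a$ and $b$. Choose a nonzero vector $\delta_b\perp n_c$. Since $n_a$ and $n_b$ are not parallel, there is a vector $\delta_a\perp n_a$ with $(\delta_b-\delta_a)\perp n_b$. We choose both as measurable functions of $(n_a,n_b,n_c)$. The variation
\[
 \delta n_a=-\delta_a/\sigma,\qquad \delta n_b=(\delta_a-\delta_b)/\sigma,\qquad \delta n_c=\delta_b/\sigma
\]
is tangent to $S^3$. It moves $p_a$ by $\delta_a$ and $p_b$ by $\delta_b$, and it moves no other position of any obstacle. In particular it fixes $Y_k$.

The point $p_a$ is the end of the flight arriving at event $a$, and the start of the flight leaving event $b$. Similarly, $p_b$ is the end of the flight arriving at $b$, and the start of the flight leaving $c$. All these flights take place between times $T_0$ and $T_k$, and $T_k-T_0$ is the sum of the lengths of the flights in that period. Therefore
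\[
 \delta T_k=(v_{a-1}-v_b)\cdot\delta_a+(v_{b-1}-v_c)\cdot\delta_b .
\]
Everything on the right except $v_c$ is determined before $v_c$ is drawn, and $\delta_b\neq0$. The equation $\delta T_k=0$ thus confines $v_c$ to an affine hyperplane, which has probability zero by \ref{Q2}.
\end{proof}

\subsection{Convergence when no obstacle is frozen}

Consider the following statement about systems of $N$ spheres.
\begin{equation}
\tag{$\mathcal H_N$}
 \text{From every regular state, almost surely every obstacle is hit infinitely often.}
\end{equation}
We will use a theorem of Pich\'or and Rudnicki \cite{PR}.

\begin{theorem}[Pich\'or--Rudnicki]
\label{thm:PR}
Let $(P_t)_{t\ge0}$ be a strongly continuous semigroup of Markov operators on the $L^1$ space of a $\sigma$-finite measure. Suppose that some $P_t$, $t>0$, dominates a nonzero integral operator with a nonnegative kernel. Suppose also that the semigroup has exactly one invariant density $\rho_*$, and that $\rho_*>0$ almost everywhere. Then $\|P_t\rho-\rho_*\|_{1}\to0$ for every density $\rho$.
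\end{theorem}

\begin{proposition}
\label{prop:conv}
If $(\mathcal H_N)$ holds, then the conclusions of Theorem~\ref{thm:hard} hold for $N$ spheres.
\end{proposition}

\begin{proof}
Start from a regular state $z$ with configuration in $C$, and let $\nu$ be the first $k$ for which $A_k$ occurs. By $(\mathcal H_N)$, $\nu$ is almost surely finite. By Lemma~\ref{lem:ac} the law of $Z_\nu$ is absolutely continuous with respect to $m_C$. Since events do not accumulate from $m_C$-almost every state, $T_\infty=\infty$ almost surely.

Fix $t$. On $\{T_k\le t<T_{k+1}\}$ we have $\xi_t=\phi_{t-T_k}Z_k$. The events $A_k$ increase with $k$, so Lemma~\ref{lem:ac} and \eqref{eq:santalo} give, after summing over $k$,
\begin{equation}
\label{eq:acpart}
 \P_z[T_\nu\le t,\ \xi_t\in\cdot\,]\ll\pi_C .
\end{equation}
The mass that is missing from this measure is $\varepsilon_t:=\P_z[T_\nu>t]$, and it tends to $0$.

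Since $\pi_C$ is invariant, the process induces a semigroup of Markov operators on densities in $L^1(\pi_C)$. We check the hypotheses of Theorem~\ref{thm:PR}.
\begin{itemize}
\item The paths are right-continuous, so the transition semigroup is strongly continuous on $L^2(\pi_C)$. Its adjoint is then strongly continuous on $L^2(\pi_C)$, and hence on $L^1(\pi_C)$.
\item By Proposition~\ref{prop:ergodic}, the constant $1$ is the only invariant density.
\item For large $t$, we have $\P_z[T_\nu\le t]>0$ on a set of states $z$ of positive measure. The measures in \eqref{eq:acpart} have a jointly measurable density, which is the required kernel.
\end{itemize}
So every absolutely continuous initial law converges to $\pi_C$ in total variation. Applying this to the measure \eqref{eq:acpart}, we get
\[
 \limsup_{s\to\infty}\bigl\|\P_z[\xi_{t+s}\in\cdot\,]-\pi_C\bigr\|_{\mathrm{TV}}\le2\varepsilon_t .
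\]
Now let $t\to\infty$.

Finally, let $g$ be bounded and measurable. By Birkhoff's theorem, the law of large numbers for $g$ holds almost surely from $\pi_C$-almost every state. By \eqref{eq:acpart} and the Markov property at time $t$, it holds from $z$ with probability at least $1-\varepsilon_t$, for every $t$.
\end{proof}

\subsection{There are no frozen obstacles}

\begin{proposition}
\label{prop:frozen}
$(\mathcal H_N)$ holds for every $N\ge2$.
\end{proposition}

\begin{proof}
We use induction on $N$. For $N=2$ there is one obstacle and there are infinitely many events.

Suppose that the statement holds for fewer than $N$ spheres and fails for $N$. Then there are a nonempty proper set $A$ of obstacles and an integer $k$ such that, with positive probability, only obstacles in $A$ are hit after the event $k$. By the Markov property, there is a regular state $z$ such that the event
\[
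 B=\{\text{only obstacles in $A$ are ever hit}\}
\]
has $\P_z[B]>0$.

Delete the obstacles outside $A$, and let $y$ be the position of one of them. What remains is a state $z'$ of a system of $N'=|A|+1$ spheres, with $2\le N'<N$. This state is regular, because the first flight from $z$ ends on an obstacle in $A$. The rule $Q_n$ involves only the colliding pair. We can therefore couple the processes started from $z$ and $z'$ so that they agree until a deleted obstacle is touched. On $B$ they agree at all events and along all flights. So with positive probability the smaller system never enters the set
\[
 O=\{x:\ \dist(x_l,y)<\sigma\text{ for some }l\}.
\]

Let $C'$ be the component of the smaller system that contains the configuration of $z'$. It is invariant under common translations of all $N'$ spheres, because $\T$ is connected. Hence $O\cap C'$ is a nonempty open set. By the induction hypothesis and Proposition~\ref{prop:conv}, the smaller system almost surely spends a positive fraction of its time in $O$. This is a contradiction.
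\end{proof}

\subsection{Soft potentials}
\label{sec:soft}

We now consider the reflective and Newtonian chains of Section~\ref{sec:prelim}. In both cases $R_n^{ij}=R_{-n}^{ji}$ is an involution of $\cV$ that preserves the uniform law, and $w_j(R^{ij}_nv)\cdot n=w_i(v)\cdot n$. It follows that
\begin{equation}
\label{eq:sign}
 a_{ji}(x,R_n^{ij}v)=-a_{ij}(x,v).
\end{equation}
The law of $w_i(v)$ gives no mass to any hyperplane. So for almost every state, the line followed by the active particle is equidistributed in $\T$ and misses the other particles.

\begin{lemma}
\label{lem:softinv}
The measure $\pi$ is invariant, and from $\pi$-almost every state the events almost surely do not accumulate.
\end{lemma}

\begin{proof}
For a state $z$ with active particle $i$, put $\lambda^\pm=\sum_{j\ne i}(a_{ij})_\pm$ and $\rho=e^{-U}$. Along the flow, $\dot\rho=(\lambda^--\lambda^+)\rho$. By equidistribution, the integral of $\lambda^+$ along almost every line diverges in both time directions. Since $\rho$ is bounded, for almost every $z$ we obtain
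\[
 \rho(z)=\int_0^\infty(\lambda^-\rho)(\phi_{-s}z)\,\exp\Bigl(-\int_0^s\lambda^+(\phi_{-r}z)\,dr\Bigr)ds .
\]
This says that flights started from the measure $\lambda^-\pi$ have occupation measure $\pi$. Those that end in an event between $i$ and $j$ therefore end with distribution $(a_{ij})_+\pi$, on the states where $i$ is active. By \eqref{eq:sign}, the event sends this measure to $(a_{ji})_-\pi$, on the states where $j$ is active.

Summing over $i$ and $j$ shows that $\lambda^-\pi$ is invariant for the chain of states that follow the events. It is a finite measure by the assumptions on $u$. As in Section~\ref{sec:prelim}, the process started from $\pi$ is a special flow over a stationary sequence of flights, and both claims follow.
\end{proof}

\begin{proposition}
\label{prop:softerg}
If $f$ is bounded and $f(\xi_t)=f(\xi_0)$ holds $\P_\pi$-almost surely for each $t$, then $f$ is constant almost everywhere.
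\end{proposition}

\begin{proof}
Write $f_i(x,v)=f(x,v,i)$. From almost every state, there is a positive probability of seeing no event before time $t$. Hence $f\circ\phi_t=f$ almost everywhere. For almost every $v$ the flow of $x_i$ on $\T$ is ergodic, so we may choose $f_i$ to be independent of $x_i$.

Next consider the trajectories with exactly one event before time $t$. They show that
\[
 f_i(x,v)=f_j(x,R_n^{ij}v)
\]
almost everywhere on $\{a_{ij}>0\}$. Exchanging $i$ and $j$ and using \eqref{eq:sign}, we get the same identity on $\{a_{ij}<0\}$.

Let $I$ be an open interval on which $u'$ is continuous and does not vanish, and let $y$ denote the positions of the particles other than $i$ and $j$. View $f_i$ as a function of $(x_j,y,v)$ and $f_j$ as a function of $(x_i,y,v)$. Then
\[
 f_i(x_j,y,v)=f_j(x_j-rn,y,R_n^{ij}v)\qquad\text{for almost all }(x_j,y,v).
\]
This holds for almost every $(r,n)\in I\times S$, and hence for every such pair by continuity in $L^1$. The left side does not involve $r$. So $f_j$ is invariant under small translations of $x_i$ in every direction $n$. As $i\neq j$ are arbitrary, no $f_j$ depends on $x$, and
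\begin{equation}
\label{eq:vel}
 f_i=f_j\circ R_n^{ij}\qquad\text{for all }i\ne j\text{ and all }n\in S.
\end{equation}
In particular $f_i$ is invariant under all products $R^{ij}_nR^{ij}_{n'}$. In the reflective case these products generate $SO(d)$. So each $f_i$ is constant, and the constants are equal by \eqref{eq:vel}.

In the Newtonian case, the products generate the rotations of $v_i-v_j$ at fixed $v_i+v_j$. Thus $f_i$ is a radial function of $v_i-v_j$, and is invariant under $R_n^{ij}$ itself. By \eqref{eq:vel} all the $f_i$ are equal to one function $F$. It remains to prove the classical fact that a function invariant under all binary collisions is constant on $\cV$.

Identify $\cV$ with a sphere in $V=\{v\in(\R^d)^N:\ \sum_lv_l=0\}$. Let $\mathcal A$ be the closed set of unit vectors $b\in V$ such that the reflection in $b^\perp$ preserves $F$. It contains the unit sphere of $V_{ij}=(e_i-e_j)\otimes\R^d$ for all $i\neq j$.

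Suppose that $\mathcal A$ contains the unit sphere of a subspace $V'$ of dimension at least two, and a vector $b\notin V'$ that is not orthogonal to $V'$. For a dense set of unit vectors $a\in V'$, the angle between $a$ and $b$ is an irrational multiple of $180^\circ$. For such $a$, the two reflections generate a dense subgroup of the orthogonal group of the plane of $a$ and $b$, so $\mathcal A$ contains the unit circle of that plane. Being closed, $\mathcal A$ contains the unit sphere of $V'+\R b$.

Start from $V'=V_{12}$ and add, one at a time, vectors of the spaces $V_{1j}$. None of these is orthogonal to $V_{12}$, and together they span $V$. Hence every reflection of $V$ preserves $F$, and $F$ is constant.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Proposition~\ref{prop:frozen} gives $(\mathcal H_N)$, and Proposition~\ref{prop:conv} then gives all the assertions.
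\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:soft}]
By Lemma~\ref{lem:softinv} the process started from $\pi$ is well defined and stationary. By Proposition~\ref{prop:softerg} it is ergodic. The law of large numbers follows from Birkhoff's theorem.
\end{proof}

\end{document}
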